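# A short proof that a generalized plastikstufe obstructs exact fillings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Niederkrüger and Presas proved that a closed contact manifold containing a generalized (immersed) plastikstufe has no exact symplectic filling. We give a short proof. One application of the minimum modulus principle controls both ends of the plastikstufe, and one length–area estimate gives compactness. The proof uses no removal of singularities, no intersection theory and no generic almost complex structure. It also shows that one hypothesis of the theorem is unnecessary.

## 1. Introduction

Let $(M^{2n+1},\alpha)$ be a closed contact manifold and $S$ a nonempty closed $(n-1)$-manifold. Let $D\subset\mathbb C$ be the closed unit disc, with coordinate $w=re^{i\varphi}$. Put
$$P=S\times D,\qquad Z=S\times(\{0\}\cup\partial D).$$
We consider immersions $\Phi:P\to M$ with the following properties.

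* **(G1)** $\Phi^*\alpha=\beta:=f(r)\,d\varphi$, where $f(0)=f(1)=0$ and $f>0$ on $(0,1)$.
* **(G2)** Distinct points with the same image lie outside $Z$ and have the same angle $\varphi$.

A *generalized plastikstufe* in the sense of [NP] is such an immersion for which, in addition, some open set without double points joins $S\times\{0\}$ to $S\times\partial D$. We do not need this last condition. The double points are not assumed to be transverse or clean.

A *strong filling* is a compact symplectic manifold $(W,\omega)$ with boundary $M$ such that, near $M$, the form $\omega$ has a primitive $\lambda$ with outward Liouville field and $\ker\lambda|_{TM}=\ker\alpha$. It is *exact* if $\lambda$ is a primitive on all of $W$. It is *aspherical* if $\omega$ integrates to zero over every sphere.

**Theorem.** *If $(M,\alpha)$ admits an immersion satisfying (G1) and (G2), then it has no exact filling.*

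Sections 2–4 contain the whole proof. Section 5 extends it to aspherical fillings and recovers the application in [NP] to large neighbourhoods of overtwisted submanifolds.

### Previous results

The three-dimensional case, and the method of following a Bishop family of holomorphic discs, are due to Gromov [Gr] and Eliashberg [E]. Niederkrüger [N] treated embedded plastikstufes and semipositive fillings. Weak fillings and embedded bordered Legendrian open books are treated in [MNW, SSZ].

The immersed theorem is due to Niederkrüger and Presas [NP]. Their arXiv version, to which my comparisons refer, treats exact fillings. Their published version states the conclusion for aspherical fillings. I know of no other proof of the immersed theorem. The general compactness theorem for immersed Lagrangian boundary conditions in [CEL] assumes clean self-intersections.

Embedded plastikstufes [H] and large neighbourhoods of overtwisted submanifolds [CMP, PN] are now known to imply overtwistedness. These results do not cover a general immersion satisfying (G1) and (G2). Deducing non-fillability from them also still requires a holomorphic curve argument.

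### What is new

The contribution is a simpler proof. It keeps the Bishop family and replaces each of the three technical parts of [NP].

| Step | In [NP] | Here |
|---|---|---|
| Core and boundary | Two models and two intersection arguments, with the core case imported from [N] | One model and one minimum modulus argument (§2) |
| Compactness | Hofer's lemma, reparametrization, removal of interior singularities, a special removal theorem at the immersed boundary, and a second bubbling argument | One estimate showing that area cannot concentrate (§3) |
| Counting | Generic $J$, charts built from adapted metrics, a path avoiding the double points, and a quotient by automorphisms | A fixed $J$, a fibre product, and the finite-dimensional Sard theorem (§4) |

Several ingredients are borrowed. The local model and its holomorphic coordinate come from [N, NP], and barrier arguments in such models also appear in [MNW, SSZ]. Fixing three boundary points on three leaves is standard; Geiges and Zehmisch [GZ] use it to exclude boundary bubbles. The estimate in §3 adapts the Courant–Lebesgue argument from the Plateau problem [C]. The underlying length–area inequality also occurs inside the removal theorem of [NP]. Finite-dimensional perturbation of a Fredholm section is a standard device.

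### Results used

Besides textbook analysis and differential topology, the proof uses two basic elliptic facts.

**(A)** [MS, Theorems B.4.1 and B.4.2]. Let $L$ be an embedded, half-dimensional, totally real submanifold of a smooth almost complex manifold. Consider holomorphic maps from a fixed Riemann surface that send its boundary, possibly empty, into $L$. Such maps of class $W^{1,p}_{\rm loc}$, $p>2$, are smooth. If a sequence of them has bounded first derivatives and converges uniformly to a map sending the boundary into $L$, then it converges in $C^\infty_{\rm loc}$.

**(B)** [MS, Theorem C.1.10]. A smooth real-linear Cauchy–Riemann operator over $D$ with totally real boundary condition is Fredholm from $H^2$ to $H^1$.

## 2. The two ends

Suppose that an exact filling exists. We may take $S$ connected. Attach a cylindrical end to the filling to obtain $(\widehat W,\omega=d\lambda)$. Shift the cylindrical coordinate by a function on $M$, multiply $\lambda$ by a constant, and if necessary reverse the signs of $\alpha$ and $\varphi$. We may then assume that $\widehat W$ has an end $[-1,\infty)\times M$ on which $\lambda=e^t\alpha$. From now on $M=\{t=0\}$, and $W$ denotes the compact set $\widehat W\setminus\{t>0\}$. Write $R$ for the Reeb field of $\alpha$.

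### The model

The form $\beta$ vanishes along $Z$. The form $d\beta$ is nonzero at every point of $Z$, since otherwise $\ker\alpha$ would contain an isotropic subspace of dimension $n+1$. Extend $f$ smoothly past $r=1$. For small $\varepsilon$, the form $d\beta$ is then a positive area form on $\Sigma_0=\{r<\varepsilon\}$ and a negative one on $\Sigma_1=\{|r-1|<\varepsilon\}$. Put
$$\Sigma=\Sigma_0\sqcup\Sigma_1,\qquad X=T^*S\times\Sigma,\qquad \mu=p\,dq+\beta .$$
Give $\mathbb R\times X$ the contact form $\alpha_0=dz+\mu$. We identify $F=\{z=0,\ p=0,\ r\le1\}$ with a neighbourhood of $Z$ in $P$.

**Lemma 1.** *A neighbourhood $U$ of $\Phi(Z)$ in $M$ can be identified with a neighbourhood of $Z$ in $\mathbb R\times X$ so that $\alpha=\alpha_0$ and $\Phi|_{\Phi^{-1}(U)}$ is the inclusion of $F\cap U$.*

*Proof.* This is the usual Moser argument, and we work near $Z$ throughout. There $R$ is not tangent to $\Phi(F)$. In the symplectic bundle $(\Phi^*TM/\mathbb RR,\,d\alpha)$ over $F$, the subbundle $T\Sigma$ is symplectic and $TS$ is Lagrangian in $T\Sigma^\perp$. Choose a Lagrangian complement of $TS$ in $T\Sigma^\perp$, identify it with $T^*S$ using $d\alpha$, and lift it to $\ker\alpha$. Together with $d\Phi$ and $\partial_z\mapsto R$, this gives an isomorphism
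$$T(\mathbb R\times X)|_F=TF\oplus T^*S\oplus\mathbb R\partial_z\longrightarrow\Phi^*TM$$
that pulls $\alpha,d\alpha$ back to $\alpha_0,d\alpha_0$. Extend these data smoothly across $r=1$ and apply an exponential map. Since $\Phi|_Z$ is injective, we obtain a diffeomorphism $\Psi$ near $Z$ that extends $\Phi$. Both $\eta=\Psi^*\alpha-\alpha_0$ and $d\eta$ vanish at every point of $F$.

The forms $\alpha_\tau=\alpha_0+\tau\eta$, $0\le\tau\le1$, are contact near $Z$, and their Reeb fields $R_\tau$ equal $\partial_z$ along $F$. Solve $R_\tau h_\tau=-\eta(R_\tau)$ with $h_\tau=0$ on $\{z=0\}$. Then $h_\tau$ and $dh_\tau$ vanish along $F$. Define $V_\tau$ by
$$\alpha_\tau(V_\tau)=h_\tau,\qquad \iota_{V_\tau}d\alpha_\tau=-\eta-dh_\tau .$$
This field vanishes on $F$ and satisfies $\mathcal L_{V_\tau}\alpha_\tau=-\eta$. Its time-one flow therefore fixes $F$ and pulls $\alpha_1$ back to $\alpha_0$. Finally, by (G2) and compactness of $P$, no other part of $P$ meets a sufficiently small $U$. ∎

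### The almost complex structure

Choose a metric on $S$. Let $J_S$ be the almost complex structure on $T^*S$ that sends each vertical vector to the corresponding Levi-Civita horizontal vector. It is compatible with $dp\wedge dq$, and $-d(\frac12|p|^2)\circ J_S=p\,dq$. Give $\Sigma_0$ the complex structure $i$ and $\Sigma_1$ the structure $-i$. The product structure $J_X$ is compatible with $d\mu$. Define
$$\kappa(r)=\int_0^r f(\rho)\frac{d\rho}{\rho}\ \text{ on }\Sigma_0,\qquad
\kappa(r)=\int_r^1 f(\rho)\frac{d\rho}{\rho}\ \text{ on }\Sigma_1,\qquad
\psi=\tfrac12|p|^2+\kappa(r).$$
The function $\kappa$ is smooth at the origin because $f=\beta(\partial_\varphi)$ is smooth on $D$ and vanishes there. We have $\psi\ge0$, the sets $\{\psi\le\delta\}$ shrink to $Z$ as $\delta\to0$, and $-d\psi\circ J_X=\mu$.

Shrink $U$ slightly and fix an $\omega$-compatible $J$ on $\widehat W$ as follows. On the end it sends $\partial_t$ to $R$ and preserves $\ker\alpha$. Over $U$, its restriction to $\ker\alpha$ is the lift of $J_X$. Thus $-dt\circ J=\alpha$.

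Over $U$ the projection to $X$ is holomorphic. So is the function
$$\zeta=t-\psi+iz,$$
because $-d(t-\psi)\circ J=\alpha-\mu=dz$. In these coordinates
$$J=i\oplus J_X,\qquad F=\{\zeta=-\kappa(r),\ p=0,\ r\le1\}. \tag{1}$$

The immersion $\Phi$ is totally real on $P\setminus Z$. Indeed, a complex tangent line would lie in $TM\cap JTM=\ker\alpha$. It would then be tangent to a leaf $\{\varphi=\text{const}\}$, on which $\omega$ vanishes.

### Discs

A *disc* will mean a pair of continuous maps $u:D\to\widehat W$ and $\ell:\partial D\to P\setminus Z$ such that

* $u|_{\partial D}=\Phi\circ\ell$;
* the circle map $\vartheta=e^{i\varphi}\circ\ell$ has degree one and fixes the three cube roots of unity, which we call the *marked points*.

We write $x$ for the coordinate on the domain, and often omit $\ell$ from the notation.

Suppose $u$ is smooth and holomorphic. Since $-d(e^t)\circ J=\lambda$, the function $e^t\circ u$ is subharmonic where defined. Hence $u(D)\subset W$, and the outward derivative of $t\circ u$ along $\partial D$ is nonnegative. This derivative is $u^*\alpha$ evaluated on the positive unit tangent of $\partial D$. By (G1) and Stokes' theorem,
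$$\vartheta\text{ is weakly increasing},\qquad \int_Du^*\omega=\int_{\partial D}\ell^*\beta\le E:=2\pi\max f. \tag{2}$$

For $t\le0$ we have $|\zeta-\delta|^2=(|t|+\psi+\delta)^2+z^2$. So for small $\delta>0$ the set
$$O=\{t\le0,\ |\zeta-\delta|<2\delta\}$$
is an open neighbourhood of $\Phi(Z)$ in $W$ with compact closure in $(-1,0]\times U$.

**Lemma 2.** *A holomorphic disc that meets $O$ is a Bishop disc. That is, for some $s\in S$ and $0<\rho<\varepsilon$, it is given by*
$$\zeta=-\kappa(\rho),\qquad (q,p)=(s,0),\qquad w=\rho x .$$

*Proof.* On $u^{-1}(O)$ consider the holomorphic function $g=\zeta\circ u-\delta$. We have $\delta\le|g|<2\delta$, and the sets $\{|g|\le c\}$ with $c<2\delta$ are compact. So $|g|$ attains a positive minimum. By (1), $g$ is real on $\partial D$, and Schwarz reflection extends it across $\partial D$ with $|g|$ symmetric. By the minimum modulus principle, $g$ is constant near every minimum point, including those on $\partial D$. The set of minimum points is therefore open and closed in $D$. Hence $u(D)\subset O$ and $\zeta\circ u$ is constant.

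The $T^*S$-component of $u$ has boundary on the zero section, so it has zero area and is constant. The component $w\circ u$ winds once around $0$ on $\partial D$. It therefore vanishes somewhere and takes values in $\Sigma_0$. By (1), its modulus on $\partial D$ is a constant $\rho$. So it is $\rho$ times an automorphism of $D$. This automorphism fixes three boundary points and is the identity. ∎

Fix $s_0\in S$, $r_0\in(0,\varepsilon)$ and $r_1\in(1-\varepsilon,1)$ such that $\Phi$ maps $\{r\le r_0\}\cup\{r\ge r_1\}$ into $O$. Define
$$\mathcal M=\big\{\text{holomorphic discs with }\ell(1)\in\{s_0\}\times[r_0,1)\big\}.$$
The Bishop disc $u_0$ with $(s,\rho)=(s_0,r_0)$ belongs to $\mathcal M$. Lemma 2 has two consequences.

* **(a)** The disc $u_0$ is the only element of $\mathcal M$ with $\ell(1)=(s_0,r_0)$.
* **(b)** For every element of $\mathcal M$, the loop $\ell$ lies in the compact set $K=\{r_0\le r\le r_1\}\subset P\setminus Z$.

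## 3. Compactness

Write $B_\sigma(x)\subset\mathbb C$ for the closed disc of radius $\sigma$ about $x$.

**Lemma 3.** *As $\sigma\to0$, the following quantities tend to zero uniformly in $u\in\mathcal M$ and $x\in D$:*

1. *the angle swept by $\vartheta$ on $\partial D\cap B_\sigma(x)$;*
2. *the area $\int_{D\cap B_\sigma(x)}u^*\omega$.*

*Proof.* Let $L(\rho)$ be the length of the curve $u|_{D\cap\partial B_\rho(x)}$ in the metric $\omega(\cdot,J\cdot)$. The Cauchy–Schwarz inequality and (2) give
$$\int_\sigma^{\sqrt\sigma}L(\rho)^2\,\frac{d\rho}\rho\le2\pi E .$$
So some $\rho\in[\sigma,\sqrt\sigma]$ has $L(\rho)^2\le4\pi E/\log(1/\sigma)=o(1)$.

Let $\Delta\in[0,2\pi]$ be the angle swept by $\vartheta$ on the arc $I=\partial D\cap B_\rho(x)$, with $\Delta=0$ if $I$ is empty. The images under $u$ of the endpoints of $I$ are at distance at most $L(\rho)$. By (G2), the function $e^{i\varphi}$ descends to the compact set $\Phi(K)$, where it is continuous and hence uniformly continuous. By (b), it follows that $\Delta$ is within $o(1)$ of $0$ or of $2\pi$.

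The short arc $I$ misses one of the three arcs between the marked points, and on that arc $\vartheta$ sweeps the angle $2\pi/3$. So $\Delta\le4\pi/3$, and therefore $\Delta=o(1)$. This proves the first claim. The second follows from Stokes' theorem:
$$\int_{D\cap B_\rho(x)}u^*\omega\ \le\ L(\rho)\max_W|\lambda|+\Delta\max f=o(1).\qquad∎$$

**Lemma 4.** *The space $\mathcal M$ is compact in the $C^\infty$ topology.*

*Proof.* First we check that (A) applies to our immersed boundary condition. Consider a sequence of holomorphic maps into $W$ with bounded derivatives and with boundary lifts in $K$. The lifts are uniformly Lipschitz, since $\Phi$ is an immersion. By Arzelà–Ascoli, a subsequence of the maps and lifts converges locally uniformly. Near any boundary point, the lifts eventually lie in a single open subset of $P\setminus Z$ that $\Phi$ embeds. So (A) gives convergence in $C^\infty_{\rm loc}$.

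It remains to bound the derivatives on $\mathcal M$. Suppose that $c_j=\max|du_j|=|du_j(x_j)|\to\infty$. After passing to a subsequence, $c_j(1-|x_j|)$ either tends to infinity or is bounded. In these two cases put, respectively,
$$v_j(y)=u_j\Big(x_j+\frac y{c_j}\Big),\qquad\qquad
v_j(y)=u_j\Big(\frac{x_j}{|x_j|}\,e^{iy/c_j}\Big)\quad(\operatorname{Im}y\ge0).$$
Then $|dv_j|\le1$, and $|dv_j|\to1$ along a bounded sequence of points. So a subsequence converges in $C^\infty_{\rm loc}$ to a nonconstant holomorphic map $v$ on the plane or half-plane. By Lemma 3, $v$ has zero area on every compact set. This is a contradiction. ∎

## 4. Counting

Let $\mathcal B$ be the space of all discs, holomorphic or not, with
$$u\in H^2(D,\widehat W),\qquad \ell\in H^{3/2}(\partial D,P\setminus Z),\qquad \ell(1)\in\{s_0\}\times[r_0,1).$$
By the trace theorem, restriction $H^2(D,\widehat W)\to H^{3/2}(\partial D,\widehat W)$ is a submersion. Hence the fibre product $\{u|_{\partial D}=\Phi\circ\ell\}$ is a Hilbert manifold, and the map $(u,\ell)\mapsto\ell$ is a submersion on it. Evaluation of $\ell$ at the marked points is also a submersion. So $\mathcal B$ is a Hilbert manifold with boundary $\partial\mathcal B=\{\ell(1)=(s_0,r_0)\}$.

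The operator $\bar\partial_J$ is a smooth section of the bundle over $\mathcal B$ with fibres $H^1(D,u^*T\widehat W)$. By (A), its zero set is $\mathcal M$. By (B), its linearization at each zero is Fredholm, the boundary condition being $d\Phi(\ell^*TP)$.

**Lemma 5.** *The linearization of $\bar\partial_J|_{\partial\mathcal B}$ at $u_0$ is bijective.*

*Proof.* By (1), the linearization is the ordinary operator $\bar\partial$ on triples
$$(a,b,c):D\to\mathbb C\times\mathbb C^{n-1}\times\mathbb C.$$
The boundary conditions are
$$b\in\mathbb R^{n-1},\qquad a=-\kappa'(r_0)\operatorname{Re}(\bar xc),$$
where $\kappa'(r_0)>0$. The point conditions are $a(1)=0$, $b(1)=0$, and $\operatorname{Im}(\bar xc)=0$ at the marked points.

Recall the classical Schwarz problem. One may prescribe $\bar\partial h\in H^1$ and $\operatorname{Im}h|_{\partial D}\in H^{3/2}$ arbitrarily, and this determines $h\in H^2$ up to a real constant. Since $a$ and $b$ are real on $\partial D$ and vanish at $1$, arbitrary values of $\bar\partial a$ and $\bar\partial b$ determine them uniquely.

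We must then find $c$ with given $\bar\partial c$ and given $\operatorname{Re}(\bar xc)|_{\partial D}$. Take any solution of the first equation. Adding $x\,h(x)$, for a suitable holomorphic $h$, solves the second. Power series show that the remaining freedom is to add
$$A+iBx-\bar Ax^2,\qquad A\in\mathbb C,\ B\in\mathbb R .$$
On $\partial D$ this changes $\operatorname{Im}(\bar xc)$ by $B+2\operatorname{Im}(A\bar x)$, an arbitrary real affine function of $x$. The three marked points are not collinear, so exactly one choice satisfies the point conditions. ∎

**Proof of the Theorem.** By (a), the only zero of $\bar\partial_J$ on $\partial\mathcal B$ is $u_0$. By Lemma 5, the linearization on $\mathcal B$ is surjective of index one there.

At any other zero, the cokernel is spanned by the values of finitely many smooth sections that vanish near $\partial\mathcal B$. Surjectivity is an open condition and $\mathcal M$ is compact. So finitely many such sections $\nu_1,\dots,\nu_m$ span the cokernels at all points of $\mathcal M$. Consider the equation
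$$\bar\partial_Ju=\sum_{j=1}^m e_j\nu_j(u),\qquad (u,e)\in\mathcal B\times\mathbb R^m .$$
Let $Y$ be the set of solutions at which its linearization is surjective with kernel of dimension $m+1$. By the implicit function theorem, $Y$ is an $(m+1)$-manifold with boundary $\{u_0\}\times\mathbb R^m$.

The fibre of the projection $Y\to\mathbb R^m$ over $0$ is the index-one part of $\mathcal M$. It is compact, since the index is locally constant. Choose a compact neighbourhood $Q$ of this fibre in $Y$. For all small $e$, the fibre over $e$ misses the frontier of $Q$ in $Y$, and $(u_0,e)\in Q$. By Sard's theorem we may take such an $e$ to be a regular value. The part of its fibre in $Q$ is then a compact one-manifold with exactly one boundary point, $(u_0,e)$. This is impossible. ∎

## 5. Two complements

### Aspherical fillings

**Proposition.** *Under (G1) and (G2), $M$ has no aspherical strong filling.*

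*Proof.* Exactness was used only for the area bound in (2) and for the second claim of Lemma 3. Replace $\mathcal B$ by the component containing $u_0$, and restrict $\mathcal M$ accordingly. By Stokes' theorem, $\int u^*\omega-\int\ell^*\beta$ is constant on this component, and it vanishes at $u_0$. So (2) and the first claim of Lemma 3 still hold.

It remains to exclude the nonconstant limit $v$ in Lemma 4, which has area at most $E$. A holomorphic plane of finite area in the compact set $W$ extends to a holomorphic sphere [MS, Theorem 4.1.2]. So asphericity excludes the plane.

Suppose $v$ is defined on the half-plane. By the first claim of Lemma 3, $v^*\alpha$ vanishes along the boundary. The function $e^t\circ v\le1$, subharmonic where defined, thus has value $1$ and zero normal derivative there. Hopf's boundary lemma and the strong maximum principle give $e^t\circ v\equiv1$. Its Laplacian is the area density of $v$, so $v$ is constant, a contradiction. ∎

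### Large neighbourhoods

Let $\lambda_0=\sum_j(x_j\,dy_j-y_j\,dx_j)$ on $\mathbb C^k$, where $k\ge1$.

**Corollary** ([NP]). *For every overtwisted contact $3$-manifold $(N,\alpha_N)$ there is a radius $\varrho$ with the following property. A closed contact $(2k+3)$-manifold containing $(N\times B^{2k}_\varrho,\ker(\alpha_N+\lambda_0))$ has no exact or aspherical filling.*

*Proof.* We follow the construction of [NP], with a rescaled contact form and a Whitney sphere in place of their product of figure-eight curves.

Since $N$ is overtwisted, for some $\varepsilon>0$ it contains a neighbourhood $V$ of $\{r\le\pi,\ |z|\le\pi\varepsilon\}$ in $(\mathbb R^3,\ker(\cos r\,dz+r\sin r\,d\varphi))$. On $V$ use the contact form
$$\alpha'=\frac{\cos r\,dz+r\sin r\,d\varphi}{\sqrt{\varepsilon^2\cos^2r+r^2\sin^2r}}=a(r)\,dz+f(r)\,d\varphi,$$
which satisfies $\varepsilon^2a^2+f^2=1$.

On the unit sphere $S=\{(x,y)\in\mathbb R^k\times\mathbb R:|x|^2+y^2=1\}$ consider the Whitney immersion $\iota(x,y)=\sqrt{3\pi/2}\,(1+iy)x$ into $\mathbb C^k$. It identifies only the two poles. Moreover $\iota^*\lambda_0=dh$, where $h=\frac\pi2(3y-y^3)$. We have $|h|\le\pi$, and $h=\pm\pi$ at the poles. For $r\le\pi$ define, in coordinates $(r,\varphi,z)$ on $V$,
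$$\Phi(s,re^{i\varphi})=\big(r,\ \varphi-h(s)f(r),\ -\varepsilon^2h(s)a(r);\ \iota(s)\big)\in V\times\mathbb C^k .$$
This is an immersion, and $\Phi^*(\alpha'+\lambda_0)=f(r)\,d\varphi$. A double point must involve the two poles. Its $z$-coordinate forces $a(r)=0$, so $r=\pi/2$ and $f(r)=1$. The two angles then agree modulo $2\pi$. After rescaling $r$, both (G1) and (G2) hold.

Finally write $\alpha'=g\alpha_N$. By the symmetry $(\varphi,z)\mapsto(-\varphi,-z)$ we may assume $g>0$. The map $(m,v)\mapsto(m,v/\sqrt{g(m)})$ pulls $\alpha_N+\lambda_0$ back to $(\alpha'+\lambda_0)/g$. It carries the image of $\Phi$ into $N\times B^{2k}_\varrho$, for a radius $\varrho$ independent of $k$. Extend the transported contact form from a neighbourhood of this compact image to a contact form for the ambient structure, and apply the Theorem or the Proposition. ∎
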